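\documentclass{amsart}
\usepackage{amssymb, amsthm, enumerate, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{\overline{\fp}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\kb}{\overline{\kappa}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
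\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Selmer groups over imaginary quadratic fields]{Selmer groups of modular forms over imaginary quadratic fields via one auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lei, Loeffler and Zerbes on the finiteness of the Bloch--Kato Selmer group of a weight 2 modular form twisted by a Gr\"ossencharacter of an imaginary quadratic field $K$. The proof needs no Euler system over $K$, and it removes their technical conditions at $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}

Fix a newform $f$ of weight 2 and level $N_f$ without complex multiplication, an imaginary quadratic field $K$, and a Gr\"ossencharacter $\psi$ of $K$ of infinity-type $(-1,0)$ and modulus $\ff$. Let $L$ be a number field containing $K$, the coefficients of $f$ and the values of $\psi$. Take a prime $p \ge 5$ which is coprime to $N_f\ff$ and splits in $K$, and suppose that $f$ is ordinary at a prime $\fP \mid p$ of $L$.

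Lei, Loeffler and Zerbes \cite[\S 6]{LLZ15} attach to $f$ and $K$ two $p$-adic $L$-functions, written $L_\fP(f/K,\Sigma^{(1)})$ and $L_\fP(f/K,\Sigma^{(2)})$. We recall their values at $\psi$ in \S\ref{sect:Lvalues}.

\begin{theorem*}[Corollary \ref{cor:main}]
If $L_\fP(f/K,\Sigma^{(i)})(\psi) \ne 0$ for at least one $i \in \{1,2\}$, then the Bloch--Kato Selmer group of $V_{L_\fP}(f)(\psi)(1)$ over $K$ is finite.
\end{theorem*}

This is the main theorem of \cite[\S 1.1]{LLZ15}. It is proved there under the further conditions that $p$ is unramified in $L$ and that
\[
 \alpha\psi(\fpb) \not\equiv 1 \bmod \fP, \qquad \beta\psi(\fpb) \ne p, \qquad \alpha\psi(\fp)/p \notin \mu_{p^\infty},
\]
where $\fp = \fP \cap K$ and $\alpha,\beta$ are the Hecke roots of $f$ at $p$, with $\alpha$ a unit. We need none of these conditions. In fact we deduce finiteness from the non-vanishing of the Beilinson--Flach class, and in this form of the result (Theorem \ref{thm:main}) the prime $p$ may be inert and $f$ need not be ordinary.

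The supplementary results of \cite{LLZ15}, namely the explicit bounds under an additional big image hypothesis and the statements on critical Selmer groups, are not reproved here.

\subsection{Relation to the original proof}

Let $g$ be the theta series of $\psi$, and let $V$ be the dual of the Galois representation of $f \otimes g$. By Shapiro's lemma, the theorem says that $H^1_f(\QQ, V^*(1)) = 0$. An Euler system for $V$ over $\QQ$ had already been constructed in \cite{LLZ14}. The difficulty is that the standard machinery \cite[Theorem 2.2.3]{Rub00} requires a Galois element $\tau$, fixing $\mu_{p^\infty}$, for which $V/(\tau-1)V$ has dimension one. There may be no such element. For instance, if $f$ and $g$ have trivial characters, then $\tau$ acts through $\SO_4$ and this dimension is always even.

The solution in \cite{LLZ15} is to build a new Euler system over $K$. This calls for new norm relations, and for a patching of the cohomology of modular curves of varying level, which rests on Ihara's lemma, the Gorenstein property of Hecke algebras and Hida theory. Rubin's machinery must then be extended to the Bloch--Kato local conditions.

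We use none of these steps, nor the machinery itself. From \cite{LLZ14} we take the classes of conductor 1 or a prime, together with their norm relation, their local properties and the regulator formula. (The last two are also inputs to the original proof.) We then work with elements $\tau$ for which $\tau - 1$ is \emph{invertible} on $V$. Let $z$ be an integral cocycle representing the bottom class, and $s$ one representing a Selmer class for $V^*(1)$. A single application of global reciprocity, with one auxiliary prime, shows that
\begin{equation}\label{eq:intro}
 \left\langle (\tau-1)^{-1} z(\tau),\ s(\tau) \right\rangle
\end{equation}
is integral whenever $\tau$ fixes all $p$-power roots of $1$ and of $p$ (\S\ref{sect:kolyvagin}). If both classes are non-zero, however, then \eqref{eq:intro} is unbounded as the action of $\tau$ on $V$ approaches the identity (\S\ref{sect:selmer}).

\subsection{Relations to other work}

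Pairing a derivative class with a Selmer class is Kolyvagin's method \cite{Kol90}. Our treatment of the bad primes is a finite-level form of the fact that universal norms are unramified \cite[Appendix B.3]{Rub00}. Modulo integers, \eqref{eq:intro} is an analogue of the Tate--Lichtenbaum pairing over a finite field \cite{FR94}, and it may be thought of as the polar part of a tame height pairing of the kind considered in \cite{MT87}.

The closest antecedents of our argument are recent. The preprint \cite{OA26}, as expounded by Burungale and Tian \cite[\S 1.2.2]{BT26}, uses auxiliary primes whose Frobenius elements approximate an element that fixes $\mu_{p^\infty}$ and has no eigenvalue 1. It also uses tame extensions in which $p$ splits completely, and shows by reciprocity that Selmer classes do not deform along them. Both devices appear below. Building on that work and on work of Fan and Wan, Xu \cite{Xu26} uses norm relations in cyclic extensions of prime conductor to prove the weak Leopoldt property and to bound $\mu$-invariants, without Rubin's element. His results at the other height-one primes of the Iwasawa algebra still assume that element, so they do not yield the theorem above. In these works the obstruction to deforming a class is computed from a global cochain trivializing a cup product. Our observation is that for finiteness the elementary expression \eqref{eq:intro} suffices. No such global cochain, Selmer complex or limit of deformations is then needed.

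The existence of Rubin's element for Rankin--Selberg convolutions is studied in \cite{Loe17} and \cite{Stu24}. For extensions of the results of \cite{LLZ15} to other infinity-types see \cite[\S 9]{KLZ14}, and for a different construction of Euler systems for $f$ over $K$ see \cite{BS26}. No result from the preprints mentioned in this subsection is used in our proof.

\section{Beilinson--Flach classes}

This section fixes notation and states the results that we take from \cite{LLZ14}.

\subsection{Setup}\label{sect:setup}

Let $f$, $K$, $\psi$, $\ff$ and $L$ be as above. The theta series $g$ of $\psi$ is a cuspidal eigenform of weight 2 and level $N_\psi = N_{K/\QQ}(\ff)\,|\disc K|$. Let $N$ be a common multiple of $N_f$ and $N_\psi$ with the same prime factors as $N_fN_\psi$. From now on $p \ge 5$ is any prime not dividing $N$, and $\fP$ is any prime of $L$ above it. Put $E = L_\fP$, and let $\cO$ be its ring of integers.

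We normalize Galois representations as in \cite{LLZ14, LLZ15}. Thus geometric Frobenius at a good prime $\ell$ has trace $a_\ell(f)$ on $V_E(f)$, and $V_E(g) = \Ind_K^\QQ \psi$, where $\psi$ also denotes the associated $\fP$-adic character. Set
\[
 V = V_E(f)^* \otimes V_E(g)^*, \qquad V^\dagger = V^*(1) = \Ind_K^\QQ \big( V_E(f)(\psi)(1) \big).
\]
These representations are unramified outside $Np$ and crystalline at $p$. Pushforward to $Y_1(N_f) \times Y_1(N_\psi)$ makes $V$ a quotient of the \'etale cohomology group $H^2(Y_1(N)^2_{\overline\QQ}, E(2))$. Let $T \subset V$ be the image of the cohomology with coefficients in $\cO(2)$, and let $T^\dagger = \Hom_\cO(T, \cO(1))$. We fix a basis of $\Zp(1)$, so that the pairing $\langle\ ,\ \rangle : V \times V^\dagger \to E(1)$ can be regarded as $E$-valued.

\begin{notation}
We write $G_k$ for the absolute Galois group of a field $k$. For a prime $v$, we write $I_v$ for an inertia group and $\Frob_v$ for an \emph{arithmetic} Frobenius element. All cochains are continuous. A class is \emph{unramified} at $v$ if its restriction to $I_v$ is zero. With coefficients in an $E$-vector space, the local group $H^1_f$ consists of the unramified classes if $v \nmid p$ and of the crystalline classes if $v \mid p$ \cite[\S 3]{BK90}. With coefficients in a lattice, it is the preimage of that subspace. The global group $H^1_f$ is defined by imposing these conditions at all primes.
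\end{notation}

\subsection{Norm-compatibility and local properties}

Fix an integer $c > 1$ coprime to $6Np$. For $m$ coprime to $c$, the \'etale regulator sends the Beilinson--Flach element ${}_c\Xi_{m,N,1} \in \CH^2(Y_1(N)^2 \otimes \QQ(\mu_m), 1)$ of \cite[\S 2.7]{LLZ14} to a class
\[ \bfz_m \in H^1(\QQ(\mu_m), T); \]
see \cite[\S 6.4]{LLZ14}.

\begin{theorem}[{\cite[Corollary 6.4.5 and Proposition 6.5.4]{LLZ14}}]\label{thm:BF}
Let $\ell \nmid cNp$ be a prime.
\begin{enumerate}[(a)]
\item We have $\cores_{\QQ(\mu_\ell)/\QQ}(\bfz_\ell) = -A_\ell\, \bfz_1$, where
\[
 A_\ell = \ell \det(1 - \ell^{-1}\Frob_\ell \mid V) - (\ell-1)\big(1 - \varepsilon_f(\ell)\varepsilon_g(\ell)\big)
\]
and $\varepsilon_f, \varepsilon_g$ are the characters of $f$ and $g$.
\item For $m \in \{1,\ell\}$, the class $\bfz_m$ is unramified at the primes not dividing $mNp$, and it lies in $H^1_f$ at the primes above $p$.
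\end{enumerate}
\end{theorem}

The exact form of $A_\ell$ will not matter. We use only the congruence
\begin{equation}\label{eq:Al}
 A_\ell \equiv \det(1 - \Frob_\ell \mid V) \pmod{(\ell-1)\cO}.
\end{equation}

\subsection{Relation to $p$-adic $L$-values}\label{sect:Lvalues}

In this subsection only, suppose that $f$ is ordinary at $\fP$ and that $p$ splits in $K$, so that $g$ is ordinary too. The two $L$-functions of the introduction are defined in \cite[\S\S 6.2--6.3]{LLZ15} by letting $\psi$ vary in the construction of the $p$-adic Rankin--Selberg $L$-values $\mathcal{D}_\fP$ of \cite[\S 5]{LLZ14}. Their values at $\psi$ are therefore
\begin{align*}
 L_\fP(f/K,\Sigma^{(1)})(\psi) &= \mathcal{D}_\fP(f,g,1/N,1),\\
 L_\fP(f/K,\Sigma^{(2)})(\psi) &= \mathcal{D}_\fP(g,f,1/N,1).
\end{align*}
Let $\bfz^{f,g} = (c^2 - \varepsilon_f(c)^{-1}\varepsilon_g(c)^{-1})^{-1}\bfz_1 \in H^1(\QQ,V)$, and define $\bfz^{g,f}$ in the same way with the two forms exchanged. Since ${}_c\Xi_{1,N,1}$ is supported on the diagonal, these classes correspond up to sign under the exchange of tensor factors. The following is the regulator formula of Bertolini, Darmon and Rotger \cite{BDR15}, in the form given in \cite{LLZ14}.

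\begin{theorem}[{\cite[Theorem 5.6.4 and \S 6.10]{LLZ14}}]\label{thm:regulator}
Let $(f_1,f_2)$ be $(f,g)$ or $(g,f)$, and let $\alpha_i$ and $\beta_i$ be the unit and non-unit Hecke roots of $f_i$ at $p$. Then
\[
 \mathcal{D}_\fP(f_1,f_2,1/N,1) =
 -\frac{\prod_{x \in \{\alpha_2,\beta_2\}} \big(1 - \frac{\beta_1 x}{p}\big)\big(1 - \frac{1}{\alpha_1 x}\big)}
       {\big(1 - \frac{\beta_1}{\alpha_1}\big)\big(1 - \frac{\beta_1}{p\alpha_1}\big)}
 \left\langle \log \loc_p \bfz^{f_1,f_2},\ \eta^{\mathrm{ur}}_{f_1} \otimes \omega_{f_2} \right\rangle .
\]
Here $\log$ is the Bloch--Kato logarithm, $\eta^{\mathrm{ur}}_{f_1}$ is the unit-root de Rham class attached to $f_1$, and $\omega_{f_2}$ is the holomorphic class attached to $f_2$.
\end{theorem}

The denominator is non-zero, since $\beta_1/\alpha_1$ is not a $\fP$-adic unit and has complex absolute value 1. This gives the one consequence that we need.

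\begin{corollary}\label{cor:nonzero}
If $L_\fP(f/K,\Sigma^{(i)})(\psi) \ne 0$ for some $i \in \{1,2\}$, then $\bfz_1$ has non-zero image in $H^1(\QQ,V)$. \qed
\end{corollary}

\section{Kolyvagin classes at one prime}\label{sect:kolyvagin}

We now prove the integrality of \eqref{eq:intro}. The modular forms enter this section only through Theorem \ref{thm:BF}.

\subsection{An integrality theorem}

Let $\Omega = \QQ(\mu_{p^\infty}, p^{1/p^\infty})$, and fix a cocycle $z : G_\QQ \to T$ representing $\bfz_1$.

\begin{theorem}\label{thm:integral}
Let $s : G_\QQ \to T^\dagger$ be a cocycle whose class is unramified at every prime $v \ne p$ and lies in $H^1_f$ at $p$. If $\tau \in G_\Omega$ and $\tau - 1$ is invertible on $V$, then
\[ \left\langle (\tau-1)^{-1} z(\tau),\ s(\tau) \right\rangle \in \cO. \]
\end{theorem}

The proof occupies the rest of the section.

\subsection{Choice of the auxiliary prime}\label{sect:prime}

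For each prime $v \mid N$, let $\delta_v : G_\Omega \to \Zp(1)$ be the Kummer homomorphism, which gives the action on the $p$-power roots of $v$. It is non-zero, because $v$ ramifies in $\QQ(v^{1/p})$ and does not ramify in $\Omega$. Its kernel is thus a closed subgroup of infinite index, and so is nowhere dense. On the other hand, the counterexamples $\tau$ to Theorem \ref{thm:integral} form an open subset of $G_\Omega$. We may therefore assume that
\[ \delta_v(\tau) \ne 0 \quad\text{for all } v \mid N. \]

Put $A = \det(1 - \tau \mid V)$, a non-zero element of $\cO$. For $v \mid N$ the group
\[ M_v = H^1(I_v, T/AT) \]
is finite, since $I_v$ is an extension of $\Zp$ by a group of pro-order prime to $p$. Choose $e \ge 1$ such that $\Frob_v^e$ acts trivially on $M_v$ for all $v \mid N$.

For a power $q$ of $p$, let $r_v$ denote the order of $e\,\delta_v(\tau)$ in $\Zp(1)/q\Zp(1) = \mu_q$. This is a power of $p$ which tends to infinity with $q$. We fix $q$ so large that
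\begin{equation}\label{eq:q}
 q \in A^2\cO \qquad\text{and}\qquad r_v \in A\cO \quad\text{for all } v \mid N.
\end{equation}

\begin{lemma}\label{lem:prime}
There exist a prime $\ell \nmid cNp$ with $\ell \equiv 1 \bmod q$, and an arithmetic Frobenius element $\varphi \in G_\QQ$ at $\ell$, with the following properties.
\begin{enumerate}[(a)]
\item The elements $\varphi$ and $\tau$ have the same action on $T/qT$, and we have $z(\varphi) \equiv z(\tau)$ and $s(\varphi) \equiv s(\tau)$ modulo $q$.
\item Let $F$ be the subfield of $\QQ(\mu_\ell)$ of degree $q$ over $\QQ$. Then $p$ splits completely in $F$, and for each $v \mid N$ the image of $\Frob_v^e$ in $\Gal(F/\QQ)$ has order $r_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chebotarev's theorem, Frobenius elements at primes not dividing $cNp$ are dense in $G_\QQ$. Choose one, $\varphi$, close enough to $\tau$ that (a) holds and that $\varphi$ agrees with $\tau$ on all $q$-th roots of $1$ and of the primes dividing $Np$. Since $\varphi$ fixes $\mu_q$, we have $\ell \equiv 1 \bmod q$.

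Let $v \mid Np$. The order of $\Frob_v$ in $\Gal(F/\QQ) = \mathbf{F}_\ell^\times/(\mathbf{F}_\ell^\times)^q$ is the order of $v^{(\ell-1)/q}$ modulo $\ell$. This residue class is the reduction of the $q$-th root of unity $\varphi(v^{1/q})/v^{1/q} = \tau(v^{1/q})/v^{1/q}$, which is $1$ if $v = p$ and is the image of $\delta_v(\tau)$ if $v \mid N$. Reduction is injective on $\mu_q$, so (b) follows.
\end{proof}

We fix such $\ell$, $\varphi$ and $F$, and take $G_{\QQ_\ell}$ to be the corresponding decomposition group, which contains $\varphi$. By \eqref{eq:Al} and part (a) of the lemma, $A_\ell \equiv A \bmod q$.

\subsection{Definition of the class}

Identify $\Gal(F/\QQ)$ with $\Delta = \ZZ/q\ZZ$, and let $\lambda : G_\QQ \to \Delta$ be the resulting character. Let $T[\Delta]$ be the module of formal sums $\sum_{i \in \Delta} t_i[i]$ with $t_i \in T$, on which $a \in G_\QQ$ acts by $a(t[i]) = (at)[i + \lambda(a)]$. Define maps $\aug : T[\Delta] \to T$ and $D : T[\Delta] \to T/qT$ by
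\[
 \aug\Big(\sum t_i[i]\Big) = \sum t_i, \qquad D\Big(\sum t_i[i]\Big) = \sum i\,t_i .
\]
Then $D(ax) = aD(x) + \lambda(a)\, a \aug(x)$ for $a \in G_\QQ$ and $x \in T[\Delta]$.

Shapiro's lemma identifies $H^1(F,T)$ with $H^1(\QQ,T[\Delta])$, and corestriction to $\QQ$ with the map induced by $\aug$. Let $\xi : G_\QQ \to T[\Delta]$ be a cocycle representing $-\cores_{\QQ(\mu_\ell)/F}(\bfz_\ell)$. By Theorem \ref{thm:BF}, its class is unramified outside $\ell Np$ and lies in $H^1_f$ at $p$, and $\aug \circ\, \xi$ is cohomologous to $A_\ell z$. As $\aug$ is surjective, we can change $\xi$ by a coboundary so that $\aug \circ\, \xi = A_\ell z$ exactly.

\begin{definition}
Let $\kappa = D \circ \xi : G_\QQ \to T/qT$, and let $\kb : G_\QQ \to T/AT$ be its reduction modulo $A$.
\end{definition}

Applying $D$ to the cocycle relation for $\xi$, and using $A_\ell \equiv A \bmod q$, we obtain
\begin{equation}\label{eq:kappa}
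 \kappa(ab) = \kappa(a) + a\kappa(b) + A\,\lambda(a)\, a z(b) \qquad\text{in } T/qT
\end{equation}
for all $a,b \in G_\QQ$. In particular $\kb$ is a cocycle, and we can form the cup product
\[ \kb \cup s \in H^2\big(\QQ, (\cO/A\cO)(1)\big). \]

\subsection{Local properties}

\begin{proposition}\label{prop:local}
The class $\kb \cup s$ is locally trivial at every place $v \ne \ell$.
\end{proposition}

\begin{proof}
The real place contributes nothing, as $p$ is odd.

Suppose that $v = p$. By Lemma \ref{lem:prime}(b), $\lambda$ vanishes on $G_{\Qp}$. On this group we can therefore write $\xi = \sum \xi_i[i]$, where each $\xi_i$ is a cocycle with class in $H^1_f(\Qp,T)$. So $\loc_p \kb$ is the reduction of the class of $\sum_{i=0}^{q-1} i\,\xi_i$, which lies in $H^1_f(\Qp,T)$. The cup product of this class with $\loc_p s$ is zero, because $H^1_f(\Qp,V)$ and $H^1_f(\Qp,V^\dagger)$ are orthogonal \cite[Proposition 3.8]{BK90} and $H^2(\Qp,\cO(1)) \cong \cO$ is torsion-free.

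Now let $v \ne p,\ell$ be a prime. It is enough to show that $\kb$ is unramified at $v$. Indeed, a cup product of two unramified classes is inflated from $G_{\QQ_v}/I_v \cong \widehat\ZZ$, whose $H^2$ with finite coefficients is zero. Since $\lambda$ vanishes on $I_v$, the map $D$ is $I_v$-equivariant. If $v \nmid N$, then $\xi$ is unramified at $v$, and hence so is $\kb$.

Finally, suppose that $v \mid N$. The restriction of $\xi$ to $I_v$, taken modulo $A$, gives a class $\sum m_i[i]$ with $m_i \in M_v$, and the restriction of $\kb$ has class $\sum i\,m_i$. The class $\sum m_i[i]$ comes from $G_{\QQ_v}$, so it is fixed by $\Frob_v^e$. This element acts trivially on $M_v$, and it translates $\Delta$ by an element of order $r_v$. Thus $m_i$ is constant on each coset of the subgroup $C \subseteq \Delta$ of order $r_v$. The elements of $C$ sum to zero, since $r_v$ is odd, so the coset $i + C$ contributes $r_v\, i\, m_i$ to the sum $\sum i\,m_i$. By \eqref{eq:q}, $r_v$ annihilates $M_v$. Hence the sum is zero.
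\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}

The local invariants of $\kb \cup s$ sum to zero, by the reciprocity law of class field theory. So Proposition \ref{prop:local} shows that $\kb \cup s$ is locally trivial at $\ell$ as well. We now make this explicit.

The group $I_\ell$ acts trivially on $T$ and $T^\dagger$, so the cocycles $z$ and $s$, being unramified at $\ell$, vanish on it. As $F$ is totally ramified at $\ell$, there is $\sigma \in I_\ell$ with $\lambda(\sigma) = 1$. Put $\sigma' = \varphi\sigma\varphi^{-1}$. Conjugation by $\varphi$ acts on tame inertia as the $\ell$-th power, and $\ell \equiv 1 \bmod q$. Consequently every continuous homomorphism from $I_\ell$ to a finite abelian group killed by $q$ takes the same value at $\sigma$ and at $\sigma'$. This applies to $\lambda$, and by \eqref{eq:kappa} it applies to the restriction of $\kappa$.

Expanding both sides of $\kappa(\varphi\sigma) = \kappa(\sigma'\varphi)$ by \eqref{eq:kappa}, we find
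\[ \kappa(\varphi) + \varphi\kappa(\sigma) = \kappa(\sigma) + \kappa(\varphi) + A z(\varphi). \]
Let $y \in T$ be a lift of $\kappa(\sigma)$. By Lemma \ref{lem:prime}(a), this equation says that $(\tau-1)y \equiv Az(\tau) \bmod qT$. The operator $A(\tau-1)^{-1}$ preserves $T$, by Cramer's rule, and $q \in A^2\cO$. Therefore
\begin{equation}\label{eq:singular}
 y \equiv A(\tau-1)^{-1}z(\tau) \pmod{AT}.
\end{equation}

Next, $G_{\QQ_\ell}$ acts trivially on $(\cO/A\cO)(1)$. So the local triviality of $\kb \cup s$ means that there is a cochain $w : G_{\QQ_\ell} \to \cO/A\cO$ with
\[ \langle \kb(a), a s(b) \rangle = w(a) + w(b) - w(ab) \qquad\text{for } a,b \in G_{\QQ_\ell}. \]
The left side is zero when $b \in I_\ell$. Hence $w$ is a homomorphism on $I_\ell$, and $w(\sigma'\varphi) = w(\varphi\sigma) = w(\varphi) + w(\sigma)$. Taking $(a,b) = (\sigma',\varphi)$ now gives
\[ \langle \kb(\sigma), s(\varphi) \rangle = w(\sigma') - w(\sigma) = 0. \]
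By Lemma \ref{lem:prime}(a), this means that $\langle y, s(\tau) \rangle \in A\cO$. Substituting \eqref{eq:singular} and dividing by $A$ proves the theorem. \qed

\section{Bounding Selmer groups}\label{sect:selmer}

It remains to find enough elements $\tau$ to contradict Theorem \ref{thm:integral} when both classes are non-zero. This is where we use the assumption that $f$ has no complex multiplication.

\subsection{Big image results}

Let $\rho$ be the representation of $G_\QQ$ on $V_E(f)^*$. By the theorem of Momose and Ribet \cite{Mom81, Rib85}, there is a quaternion algebra $B$ (possibly split) over a field $E_0$ with $\Qp \subseteq E_0 \subseteq E$, and an identification $B \otimes_{E_0} E = \End_E V_E(f)^*$, such that the Lie algebra of $\rho(G_\QQ)$ is $\Qp \oplus B^{\mathrm{tr}=0}$.

We draw two consequences. First, $\rho$ is irreducible on $G_K$. Second, the group $S$ of elements of determinant 1 in $\rho(G_\QQ)$ has perfect Lie algebra. So the closed commutator subgroup of any open subgroup of $S$ is again open in $S$.

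On $G_K$, the representation $V_E(g)^*$ is a sum of two characters $\chi_1$ and $\chi_2$, which are exchanged by a complex conjugation $\iota$. Their ratio has infinite order, since $\psi$ and its conjugate have different infinity-types. Correspondingly $V = V_1 \oplus V_2$, where the $V_i = \rho \otimes \chi_i$ are irreducible representations of $G_K$ exchanged by $\iota$.

\begin{lemma}\label{lem:gamma}
There is an element $\gamma \in G_{K\Omega}$ which acts on $V_1$ and $V_2$ by scalars $t$ and $t^{-1}$, where $t \in \cO^\times$ is not a root of unity. Moreover, $V$ and $V^\dagger$ are irreducible representations of $G_\QQ$.
\end{lemma}

\begin{proof}
Choose $a \in G_K$ such that $u = \chi_1(a)/\chi_2(a)$ has infinite order. The commutator $x_0 = a\iota a^{-1}\iota^{-1}$ fixes $K(\mu_{p^\infty})$, and satisfies $\rho(x_0) \in S$, $\chi_1(x_0) = u$ and $\chi_2(x_0) = u^{-1}$. Since $p$ is unramified in $K$, some $b \in G_K$ acts on $\mu_{p^\infty}$ by inversion. Conjugation by $b$ then inverts $\Gal(\Omega/\QQ(\mu_{p^\infty})) \subseteq \Zp(1)$, so $x = x_0 \cdot bx_0b^{-1}$ fixes $K\Omega$. We have $\rho(x) \in S$ and $\chi_1(x) = \chi_2(x)^{-1} = u^2$.

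Let $G_K''$ be the second closed derived subgroup of $G_K$. It lies in the kernels of $\chi_1$ and $\chi_2$, and it fixes $\Omega$, since $\Gal(\Omega/\QQ)$ is metabelian. Its image under $\rho$ is open in $S$, by the second consequence above applied twice. So $\rho(x^k) = \rho(y)$ for some $k \ge 1$ and $y \in G_K''$. We take $\gamma = x^ky^{-1}$, for which $t = u^{2k}$.

As $t \ne t^{-1}$, a non-zero $G_\QQ$-stable subspace of $V$ meets one of the $V_i$ non-trivially. It then contains that $V_i$, and by applying $\iota$ it contains the other. Thus $V$ is irreducible, and so is $V^\dagger$.
\end{proof}

Let $H$ be the subgroup of $G_{K\Omega}$ acting trivially on $V$. It is normal in $G_\QQ$, and it also acts trivially on $V^\dagger$.

\begin{proposition}\label{prop:independent}
Let $z : G_\QQ \to V$ and $s : G_\QQ \to V^\dagger$ be cocycles with non-zero classes. There are additive subgroups $X \subseteq V$ and $Y \subseteq V^\dagger$, spanning these spaces over $E$, such that every element of $X \times Y$ is of the form $(z(h), s(h))$ with $h \in H$.
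\end{proposition}

\begin{proof}
The restriction of $(z,s)$ to $H$ is a $G_\QQ$-equivariant homomorphism, so its image $U$ is a $\ZZ[G_\QQ]$-submodule of $V \oplus V^\dagger$.

We first show that $z(H) \ne 0$, by the usual argument of Sah. The group $G_K/H$ embeds in $\GL(V_1) \times \GL(V_2) \times \Gal(K\Omega/K)$, and $\gamma$ maps to the central element $(t,t^{-1},1)$. If $z(H) = 0$, then $z(\gamma a) = z(a\gamma)$ for all $a \in G_K$, which gives $z(a) = (a-1)(\gamma-1)^{-1}z(\gamma)$. So $z$ is a coboundary on $G_K$. This is impossible, as restriction from $H^1(\QQ,V)$ to $H^1(K,V)$ is injective. In the same way $s(H) \ne 0$. By irreducibility, $z(H)$ spans $V$ and $s(H)$ spans $V^\dagger$.

Now take any prime $r \nmid Np$. By the Weil bounds for $f$ and $g$, the eigenvalues of $\Frob_r$ on $V$ are algebraic numbers all of whose complex absolute values equal $r$. Those on $V^\dagger$ therefore have all complex absolute values equal to 1. Hence there are polynomials $Q$ and $Q^\dagger$ with integer coefficients and no common root, such that $Q(\Frob_r)$ kills $V$ and $Q^\dagger(\Frob_r)$ kills $V^\dagger$. Each of these operators is invertible on the other space. The groups
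\[ X = Q^\dagger(\Frob_r)\, z(H), \qquad Y = Q(\Frob_r)\, s(H) \]
thus span $V$ and $V^\dagger$, and $X \times Y = Q^\dagger(\Frob_r)U + Q(\Frob_r)U \subseteq U$.
\end{proof}

\subsection{Selmer groups: definitions}

Write $W = V_E(f)(\psi)(1)$, and let $W_0$ be a $G_K$-stable lattice in $W$.

\begin{definition}
The \emph{Bloch--Kato Selmer group} $\Sel(K, W/W_0)$ consists of the classes in $H^1(K, W/W_0)$ whose localization at each prime $v$ of $K$ lies in the image of $H^1_f(K_v, W)$.
\end{definition}

This is a cofinitely generated $\cO$-module of corank $\dim_E H^1_f(K,W)$; see \cite[\S 5]{BK90} or \cite[\S 1.5]{Rub00}. By Shapiro's lemma, $H^1_f(K,W) \cong H^1_f(\QQ,V^\dagger)$. So the Selmer group is finite if and only if $H^1_f(\QQ,V^\dagger) = 0$.

\subsection{Finiteness of the Bloch--Kato Selmer group}

\begin{theorem}\label{thm:main}
In the setting of \S\ref{sect:setup}, suppose that $\bfz_1$ has non-zero image in $H^1(\QQ,V)$. Then $H^1_f(\QQ,V^\dagger) = 0$, and $\Sel(K, W/W_0)$ is finite.
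\end{theorem}

\begin{proof}
Suppose that a cocycle $s$ represents a non-zero class in $H^1_f(\QQ,V^\dagger)$. It vanishes on $I_v$ for $v \nmid Np$, and for each $v \mid N$ its restriction to $I_v$ is the coboundary of a vector in $V^\dagger$. After multiplying $s$ by a power of $p$, we may assume that $T^\dagger$ contains these finitely many vectors and all the values of $s$. Then Theorem \ref{thm:integral} applies to $s$.

Take $\gamma$ as in Lemma \ref{lem:gamma}, and $X$ and $Y$ as in Proposition \ref{prop:independent}. Let $n \ge 1$ and $(x,y) \in X \times Y$, and choose $h \in H$ with $z(h) = x$ and $s(h) = y$. The element $\tau = h\gamma^n$ lies in $G_\Omega$ and acts on $V$ as $\gamma^n$, which has no eigenvalue 1. Theorem \ref{thm:integral} shows that
\[
 b_n(x,y) \coloneqq \left\langle (\gamma^n - 1)^{-1}\big(x + z(\gamma^n)\big),\ y + s(\gamma^n) \right\rangle \in \cO.
\]
It follows that
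\[
 \left\langle (\gamma^n-1)^{-1}x,\ y \right\rangle = b_n(x,y) - b_n(x,0) - b_n(0,y) + b_n(0,0) \in \cO.
\]
Since $X$ and $Y$ contain bases of $V$ and $V^\dagger$, the operators $(\gamma^n-1)^{-1}$ for $n \ge 1$ form a bounded subset of $\End_E V$. But $(\gamma^n-1)^{-1}$ has the eigenvalue $(t^n-1)^{-1}$, and $t^{n!} \to 1$ as $n \to \infty$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $p$ splits in $K$, that $f$ is ordinary at $\fP$, and that $L_\fP(f/K,\Sigma^{(i)})(\psi) \ne 0$ for some $i \in \{1,2\}$. Then $\Sel(K, W/W_0)$ is finite.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:nonzero} with Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{Mom81}

\bibitem[BDR15]{BDR15}
M.~Bertolini, H.~Darmon and V.~Rotger, \emph{Beilinson--Flach elements and Euler systems I: syntomic regulators and $p$-adic Rankin $L$-series}, J. Algebraic Geom. \textbf{24} (2015), 355--378.

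\bibitem[BK90]{BK90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 333--400.

\bibitem[BS26]{BS26}
A.~Burungale and M.~Sangiovanni Vincentelli, \emph{Theta classes on modular curves and Euler systems I, II}, preprints, 2026, arXiv:2612.00677 and arXiv:2612.04472.

\bibitem[BT26]{BT26}
A.~Burungale and Y.~Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, preprint, 2026, arXiv:2612.09147.

\bibitem[FR94]{FR94}
G.~Frey and H.-G.~R\"uck, \emph{A remark concerning $m$-divisibility and the discrete logarithm in the divisor class group of curves}, Math. Comp. \textbf{62} (1994), 865--874.

\bibitem[KLZ14]{KLZ14}
G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Selberg Euler systems and $p$-adic interpolation}, preprint, 2014, arXiv:1405.3079.

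\bibitem[Kol90]{Kol90}
V.~A.~Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 435--483.

\bibitem[LLZ14]{LLZ14}
A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. (2) \textbf{180} (2014), 653--771.

\bibitem[LLZ15]{LLZ15}
A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for modular forms over imaginary quadratic fields}, Compos. Math. \textbf{151} (2015), 1585--1625; arXiv:1311.0175.

\bibitem[Loe17]{Loe17}
D.~Loeffler, \emph{Images of adelic Galois representations for modular forms}, Glasgow Math. J. \textbf{59} (2017), 11--25.

\bibitem[MT87]{MT87}
B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem[Mom81]{Mom81}
F.~Momose, \emph{On the $l$-adic representations attached to modular forms}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 89--109.

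\bibitem[OA26]{OA26}
OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Rib85]{Rib85}
K.~A.~Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

\bibitem[Rub00]{Rub00}
K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

\bibitem[Stu24]{Stu24}
E.~Studnia, \emph{On obstructions to the Euler system method for Rankin--Selberg convolutions}, preprint, 2024, arXiv:2401.17769.

\bibitem[Xu26]{Xu26}
R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, preprint, 2026, arXiv:2612.43967.

\end{thebibliography}

\end{document}
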